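\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PO}{\mathrm{PO}}

\title{A Short Proof of Invariance and Positivity for M\"obius Dimer Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affolter and M\"uhlhoff attach a dimer model to every bipartite circle pattern. Its face weights are real, M\"obius invariant, and positive for convex t-embeddings, and its partition functions are preserved by Miquel dynamics. We give a short proof of these results and of the further $\PO(3,3)$ symmetry. It rests on one identity, which moves all points that enter the weights onto the unit circle while changing the weights only by a gauge transformation. Positivity becomes a count of signs, and reality and all the symmetries become cases of one lemma of linear algebra.
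\end{abstract}

\maketitle

\section{Introduction}

A \emph{circle pattern} $p$ on a planar bipartite graph $H$ has a point for each vertex and a circle for each face, with the incidences prescribed by $H$. In \emph{Miquel dynamics}, proposed by Kenyon and first studied by Ramassamy \cite{Ram}, one exchanges a circle for the new circle supplied by Miquel's theorem. Affolter \cite{Aff21} and Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR} linked these dynamics to a dimer model whose weights are differences of circle centers. That model is not M\"obius invariant.

Extending the square grid case \cite{Aff23}, Affolter and M\"uhlhoff \cite{AM} found a model that is. It lives on a second graph $G$, in which the white vertices of $H$ are joined to trivalent blue vertices. If the blue vertex $b$ has neighbors $w_1,w_2,w_3$ and $\kappa$ is a Kasteleyn orientation, the weights are
\[
\lambda(w_i,b)=\kappa(w_i,b)\bigl(p(w_{i+1})-p(w_{i-1})\bigr).
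\]
The main result of \cite{AM} has four parts, and we prove all of them.
\begin{enumerate}
\item The face weights are real and M\"obius invariant (\cite[Lemmas 2.4 and 2.5]{AM}, here Theorem~\ref{thm:real}).
\item They are positive if the centers form a convex t-embedding (\cite[Theorem 2.8]{AM}, here Theorem~\ref{thm:pos}).
\item Miquel dynamics preserve the partition functions, and the two other local moves rescale them by explicit factors (\cite[Theorem 3.3]{AM}, here Theorem~\ref{thm:flips}).
\item The face weights are invariant under $\PO(3,3)$ (\cite[Theorem 4.1]{AM}, here Theorem~\ref{thm:sym}).
\end{enumerate}
In (2) we spell out a condition at the boundary that is used tacitly in \cite{AM} and cannot be dropped, see Remark~\ref{rem:boundary}.

Our starting point is that the white points on the circle with center $t(c)$ can be written as
\[
p(w)=t(c)+o(c)\,u(w),\qquad |u(w)|=1,
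\]
where $u(w)$ does not depend on the circle. It follows that $1,p,u,u\bar p$ all lie in the kernel of the Kasteleyn matrix of $G$. Replacing $p$ by a quotient of two elements of this kernel is a gauge transformation. The quotient $u\bar p/u$ gives reality, and general quotients of linear combinations give the $\PO(3,3)$ symmetry. The quotient $u/1$ puts all points on one circle, where positivity is a matter of cyclic order.

This replaces four separate tools of \cite{AM}: the factorization of face weights into cross-ratios, the trigonometric formula for face weights, the dSKP equation, and the induction on the degree of a face by resplits. We keep two Euclidean facts from their proof of (2), the angle sums in a triangle and around a center. The only theorem we quote is the Klein correspondence, and only for (4).

The ingredients have been used before in other settings. Up to conventions, $o$ is the origami map and $u$ is the square of the origami square root function, see \cite{KLRR,CLR1}. Lemma~\ref{lem:quot} expresses the invariance of vector-relation configurations under projection \cite{AGPR,AGGR}. Closest in spirit is Galashin's work \cite{Gal1,Gal2}, which connects t-embeddings with momentum twistors and develops a positivity-preserving T-duality for weighted graphs. What we add is the observation that the M\"obius weights of $p$ are those of $u$, and the proofs that result from it.

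Section~\ref{sec:weights} contains the setup and parts (1) and (2). Parts (3) and (4) are proved in Sections~\ref{sec:flips} and~\ref{sec:sym}.

\section{Circle patterns and their dimer weights}\label{sec:weights}

\subsection{Triangulations and circles}

We use the setting of \cite{AM}. Let $T$ be a finite triangulation of the disk whose triangles are colored blue or red. Its vertices are called \emph{white} and form the set $W$. The graph $G$ consists of $W$ and one vertex in each blue triangle, joined to the three corners. The graph $H$ is built in the same way from the red triangles. As in \cite{AM}, both graphs are assumed to be connected.

The \emph{faces} of $H$ are the components of its complement in the disk. Apart from its vertices, each blue triangle and each edge of $T$ lies in a single face of $H$. Walking counterclockwise along a face $c$, we meet white and red vertices
\begin{equation}\label{eq:walk}
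w_0,r_1,w_1,\dots,r_m,w_m.
\end{equation}
For an \emph{interior} face $w_m=w_0$, and for a \emph{boundary} face $w_mw_0$ is a boundary edge of $T$. Each step $w_{j-1}w_j$ runs clockwise along a side of the red triangle $r_j$. The blue triangles in $c$ triangulate the polygon with corners $w_j$. Here and below, a polygon with two corners is a single edge.

Similarly, let $f$ be an interior face of $G$ with counterclockwise boundary $w_1,b_1,\dots,w_n,b_n$, and let $w_k,v_k,w_{k+1}$ be the corners of $b_k$. The polygon $w_1\dots w_n$ has no vertex of $T$ inside, so it consists of $n-2$ red triangles. Attaching $b_1,\dots,b_n$ gives a triangulated $2n$-gon
\[
P_f=w_1v_1w_2v_2\dots w_nv_n
\]
with $2n-3$ diagonals. If a vertex or a triangle occurs repeatedly, we regard its occurrences in $P_f$ as distinct.

\begin{definition}
A \emph{circle pattern} $p$ consists of a point $p(v)\in\CP^1$ for each vertex $v$ of $H$ and, for each face $c$ of $H$, a circle through the points of its vertices. The two ends of an edge may have the same point only if the circles on its two sides are tangent or equal. If no circle passes through $\infty$, we write $t(c)$ for the center of the circle of $c$.
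\end{definition}

\subsection{Matchings and gauge}

Call $q\colon W\to\C$ \emph{nondegenerate} if it takes three distinct values on each blue triangle. Circle patterns are always taken to be finite and nondegenerate on $W$, which says exactly that their edge weights are defined and nonzero. For a blue triangle $b$ with counterclockwise corners $w_1,w_2,w_3$, put
\[
\mu_q(w_i,b)=q(w_{i+1})-q(w_{i-1}),\qquad \lambda_q=\kappa\mu_q .
\]
Here $\kappa\colon E(G)\to\C^\times$ is a \emph{Kasteleyn orientation}: its alternating product around each interior face of degree $2n$ is $(-1)^{n+1}$. The \emph{face weight} is the alternating product of $\lambda_q$, that is,\footnote{The formula in \cite[Lemma 2.4]{AM} is the reciprocal of this one. No statement depends on the choice.}
\begin{equation}\label{eq:X}
X_q(f)=\prod_{k=1}^n\frac{\lambda_q(w_k,b_k)}{\lambda_q(w_{k+1},b_k)}
=(-1)^{n+1}\prod_{k=1}^n\frac{q(v_k)-q(w_{k+1})}{q(w_k)-q(v_k)} .
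\end{equation}
For a set $I$ of boundary vertices, the \emph{partition function} $Z_I$ is the sum of $\prod_{e\in M}\lambda_p(e)$ over the matchings $M$ of $G$ that cover exactly $I$ and the interior vertices. A \emph{gauge transformation} multiplies each weight $\lambda(w,b)$ by $h(w)h(b)$, for some $h\colon V(G)\to\C^\times$. It fixes the face weights, and it multiplies $Z_I$ by $\prod_{w\in I}h(w)$ times a constant independent of $I$. We write $\sim$ for gauge equivalence.

The kernel of the Kasteleyn matrix $\mu_p$ is
\[
\K_p=\Bigl\{F\colon W\to\C \Bigm| \sum_{i=1}^3\mu_p(w_i,b)F(w_i)=0\text{ for every blue triangle }b=w_1w_2w_3\Bigr\}.
\]
The vector $\mu_p(\cdot,b)\in\C^3$ spans the annihilator of $1$ and $p$ on $b$. So $F\in\K_p$ if and only if $F$ is a linear combination of $1$ and $p$ on each blue triangle.

\begin{lemma}\label{lem:quot}
Let $F_1,F_2\in\K_p$ with $F_2$ nowhere zero. If $q=F_1/F_2$ is nondegenerate, then $\lambda_q\sim\lambda_p$.
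\end{lemma}
\begin{proof}
On a blue triangle $b$, the nonzero vector $\mu_p(\cdot,b)F_2$ annihilates $1$ and $q$. Hence $\mu_q(w,b)=h(b)F_2(w)\mu_p(w,b)$ for some $h(b)\neq0$.
\end{proof}

\subsection{Reduction to one circle}

\begin{lemma}\label{lem:u}
Let $p$ be a circle pattern with no circle through $\infty$. There are numbers $u(w)\in\Sone$ and $o(c)\in\C^\times$ such that
\begin{equation}\label{eq:key}
p(w)=t(c)+o(c)\,u(w)
\end{equation}
for every face $c$ of $H$ and every white vertex $w$ of $c$.
\end{lemma}
\begin{proof}
For a directed edge $ww'$ of $T$ in the face $c$, put
\[
\tau(ww')=\frac{p(w')-t(c)}{p(w)-t(c)}\in\Sone .
\]
The product of $\tau$ around a blue triangle is $1$, since its sides lie in one face.

For an edge $(w,r)$ of $H$, let $\sigma_{wr}$ be the reflection that swaps $p(w)$ and $p(r)$ and fixes the centers on both sides. Its axis is the perpendicular bisector of the two points, or the common normal of the circles if the points coincide. If $ww'$ is a side of the red triangle $r$, then $\sigma_{w'r}\sigma_{wr}$ is the rotation about $t(c)$ taking $p(w)$ to $p(w')$, so its linear part is $\tau(ww')$. The three rotations at $r$ compose to the identity. Thus the product of $\tau$ around a red triangle is also $1$.

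As the disk is simply connected, $\tau(ww')=u(w')/u(w)$ for some $u\colon W\to\Sone$. Then $(p(w)-t(c))/u(w)$ is constant along the walk \eqref{eq:walk}, and this constant is $o(c)$.
\end{proof}

On a blue triangle in $c$, Equation~\eqref{eq:key} gives $u=(p-t(c))/o(c)$ and $u\bar p=\overline{t(c)}\,u+\overline{o(c)}$. Therefore
\begin{equation}\label{eq:four}
1,\ p,\ u,\ u\bar p\ \in\ \K_p .
\end{equation}

\begin{theorem}\label{thm:real}
M\"obius transformations of either orientation change the edge weights of a circle pattern by a gauge transformation. The face weights are M\"obius invariant and real.
\end{theorem}
\begin{proof}
Since $1,p\in\K_p$, Lemma~\ref{lem:quot} covers fractional linear maps. We may therefore assume that no circle passes through $\infty$, and it remains to treat complex conjugation. By \eqref{eq:four}, Lemma~\ref{lem:quot} applies to $\bar p=u\bar p/u$. So $\lambda_{\bar p}\sim\lambda_p$, and $X_p=X_{\bar p}=\overline{X_p}$.
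\end{proof}

\subsection{Positivity}

The centers form a \emph{convex t-embedding} if $t$ embeds the dual graph $H^*$ with straight edges and convex faces. Each red vertex $r$ is then dual to a nondegenerate triangle $\Delta(r)$, whose angles we call \emph{red}. Reflecting the pattern if necessary, we take all $\Delta(r)$ to be positively oriented. The red angles at an interior center add up to less than $2\pi$, because the white faces occupy part of the full angle. At a boundary center we understand convexity to include that the red angles add up to less than $\pi$. No other property of the embedding is used.

\begin{lemma}\label{lem:fold}
For a convex t-embedding, $u$ preserves the cyclic order of the corners of every blue triangle and reverses that of every red triangle.
\end{lemma}
\begin{proof}
Consider a step $w,r,w'$ of the walk \eqref{eq:walk}. The axes of $\sigma_{wr}$ and $\sigma_{w'r}$ are the two sides of $\Delta(r)$ at $t(c)$, in counterclockwise order. So $u$ turns counterclockwise in this step by twice the red angle between them.

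In the three clockwise steps around a red triangle $r$, it turns by twice the angle sum of $\Delta(r)$, which is one full turn. Hence $r$ is reversed. Along a boundary face it makes less than one full turn. Along an interior face it makes less than two and returns to its start, so it makes exactly one. In both cases the white vertices of the face keep their cyclic order, and so do the corners of its blue triangles.
\end{proof}

\begin{theorem}\label{thm:pos}
If a circle pattern has a convex t-embedding, then all its face weights are positive.
\end{theorem}
\begin{proof}
Let $x\colon W\to\R$ be the image of $u$ under a fractional linear map that takes the counterclockwise unit circle to the increasing real line and no $u(w)$ to $\infty$. By \eqref{eq:four} and Lemma~\ref{lem:quot}, $X_p=X_x$. For a triangle of $T$ with counterclockwise corners $w,w',w''$, put
\[
D=\bigl(x(w)-x(w')\bigr)\bigl(x(w')-x(w'')\bigr)\bigl(x(w'')-x(w)\bigr).
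\]
By Lemma~\ref{lem:fold}, $D>0$ on blue triangles and $D<0$ on red ones. So the product of $D$ over the triangles of $P_f$ has sign $(-1)^{n-2}$. Each of the $2n-3$ diagonals contributes minus a square to this product, and the sides contribute the $2n$ differences that appear in \eqref{eq:X}. The product of these differences thus has sign $(-1)^{n+1}$, and $X_x(f)>0$.
\end{proof}

\begin{remark}\label{rem:boundary}
Without the condition at boundary centers, the same proof shows that $X_p(f)$ has sign $(-1)^N$, where $N$ counts the triangles $b_k$ whose orientation is reversed by $p$. Such triangles can lie only in boundary faces of $H$. The proof in \cite{AM} excludes them when it takes the three angles at each $b_k$ to be positive with sum $\pi$.

They do have to be excluded. Take a fan of five triangles at a boundary center, alternately red and white, with three red angles $2\pi/5$ at that center. Attach another red triangle to the free side of each white one. Then $H$ is a tree, and reflecting a generic point in the edges produces a circle pattern. The white points on the central circle are at angles $0,4\pi/5,8\pi/5,12\pi/5$ from the first. So $N=1$ for the face of $G$ inside their quadrilateral, and its weight is negative.
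\end{remark}

\section{Flips and conserved quantities}\label{sec:flips}

The dynamics of \cite{AM} consist of three moves inside a quadrilateral of $T$ with counterclockwise corners $w_1,\dots,w_4$. We name triangles by the indices of their corners and write $p_i=p(w_i)$ and $p_{ij}=p_i-p_j$.
\begin{enumerate}
\item A \emph{red edge flip} switches the diagonal between two red triangles. This is the Miquel move. It replaces one circle and two red points.
\item A \emph{blue edge flip} replaces the blue triangles $123,134$ by $124,234$ and keeps the pattern.
\item A \emph{color flip} replaces the blue triangles $125,345$ and the red triangles $235,415$ by blue triangles $236,416$ and red triangles $126,346$. The circles of the four sides, which pass through a common red point, are kept. The new point $p_6$ is the second intersection point of the circles of $w_2w_3$ and $w_4w_1$, which must be distinct for the move to be defined.
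\end{enumerate}
A prime marks objects after the flip.

\begin{theorem}\label{thm:flips}
There is a Kasteleyn orientation of $G'$, equal to $\kappa$ outside the quadrilateral, such that for all $I$ we have $Z_I=Z'_I$ for a red edge flip, $Z_I=AZ'_I$ for a blue edge flip, and $Z_I=BZ'_I$ for a color flip. Here
\[
A=\frac{p_{13}}{p_{24}},\qquad
B=\frac{p_{12}p_{45}+p_{34}p_{15}}{p_{14}p_{23}}
=\frac{p_1p_3-p_2p_4-p_5(p_1-p_2+p_3-p_4)}{p_{14}p_{23}} .
\]
\end{theorem}
\begin{proof}
A red edge flip changes neither $G$ nor any white point. For the other flips, sort the matchings by the set $J$ of corners covered from inside the quadrilateral. It suffices to compare the partition functions $z_J$ and $z'_J$ of the inside. After a gauge transformation we may prescribe $\kappa$ there, subject to the condition at the inner face if there is one. The gauge is undone at the end, with its factors at the inner vertices absorbed into one new blue vertex.

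\emph{Blue edge flip.} This is the usual spider move. In all four triangles, let $\kappa=-1$ on the edge to the corner with the middle index and $\kappa=1$ otherwise. Both before and after the flip, the signs multiply to $-1$ around the inner face, and to $-1,-1,-1,1$ on the paths along the sides $12,23,34,41$. So the Kasteleyn condition is preserved. The edge to a corner of a triangle now has weight $p_{ij}$, where $i<j$ are the other two corners. If $k<l$ are the indices outside $J$, then
\[
z_J=p_{13}p_{kl},\qquad z'_J=p_{24}p_{kl}.
\]
Indeed, each is the weight of a single matching, except for $z_{\{1,3\}}=z'_{\{2,4\}}=p_{12}p_{34}+p_{14}p_{23}=p_{13}p_{24}$.

\emph{Color flip.} Inside the quadrilateral, take $\kappa=1$ before the flip. Afterwards, take $\kappa=-1$ on the edges at $w_2$ and $w_4$ and $\kappa=1$ otherwise. The path along each side changes its length by two and changes its sign, so the Kasteleyn condition is preserved. Now $J$ is a single corner, and
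\[
z=(p_{25}p_{34},\ p_{51}p_{34},\ p_{45}p_{12},\ p_{53}p_{12}),\qquad
z'=(p_{64}p_{23},\ p_{63}p_{41},\ p_{62}p_{41},\ p_{61}p_{23}).
\]
For $F\in\K_p$, eliminating $F(w_5)$ from the equations of the two blue triangles gives
\begin{equation}\label{eq:rel}
z_1F(w_1)+z_2F(w_2)=z_3F(w_3)+z_4F(w_4).
\end{equation}
Eliminating $F(w_6)$ gives the same equation for $z'$ and $F\in\K_{p'}$.

By a small M\"obius transformation and continuity, we may assume that no circle passes through $\infty$. The circles of the sides are kept, so we can take $u'=u$ at the four corners. Thus $z$ and $z'$ both solve \eqref{eq:rel} for $F=1,u,p$. These three functions are linearly independent on the corners. Indeed, $u(w_2)\ne u(w_3)$ and $u(w_4)\ne u(w_1)$, so by \eqref{eq:key} a relation $p=\alpha+\beta u$ would give the circles of $w_2w_3$ and $w_4w_1$ the same center $\alpha$ and radius $|\beta|$. Hence $z$ is a multiple of $z'$, and the factor is $(z_3-z_2)/(z'_3-z'_2)=B$.
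\end{proof}

\begin{corollary}\label{cor:inv}
The ratios $Z_I/Z_J$ are preserved by all flips. If each boundary vertex occurs as often in $I_1,\dots,I_m$ as in $J_1,\dots,J_m$, then $\prod_k Z_{I_k}/Z_{J_k}$ is also M\"obius invariant.
\end{corollary}
\begin{proof}
The nonzero factors $A$ and $B$ cancel in the first ratio, and the gauge factors from Theorem~\ref{thm:real} cancel in the second.
\end{proof}

\begin{remark}
The equality $z_1/z_4=z'_1/z'_4$ reads $p_{12}p_{53}p_{46}=-p_{25}p_{34}p_{61}$. This is the dSKP equation \cite{KS,Aff23}, which here is a consequence of the proof.
\end{remark}

\section{The action of \texorpdfstring{$\PO(3,3)$}{PO(3,3)}}\label{sec:sym}

Let $p$ have no circle through $\infty$, and write $\R^{2,2}=\C\times\C$ with the form $|t|^2-|o|^2$. The \emph{Lorentz lift} \cite{CLR2,AM} sends a face $c$ to the point $(t(c),o(c))$ and a white vertex $w$ to the isotropic plane
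\[
\Pi(w)=\{(t,o)\mid t+o\,u(w)=p(w)\}.
\]
In the terms of \cite[Section 4]{AM}, the frame at $w$ is $(-u(w),-iu(w))$. Another initial frame changes the lift by an isometry of the $o$-plane.

Inverse stereographic projection embeds $\R^{2,2}$ in a quadric $\mathcal Q\subset\RP^5$ of signature $(3,3)$, whose group of projective transformations is $\PO(3,3)$. We replace $\Pi(w)$ by its closure in $\mathcal Q$ and identify the closure of $\{o=0\}$ with $\CP^1$. An element $g\in\PO(3,3)$ acts by moving the lift and intersecting with $\CP^1$. The new white points, which alone enter the weights, are
\[
p^g(w)=g\Pi(w)\cap\CP^1 .
\]

We use the Klein correspondence in the following form \cite[Section 2.1]{PW}. Pl\"ucker coordinates identify the two-dimensional subspaces $L\subset\R^4$ with the points of $\mathcal Q$. The planes in $\mathcal Q$ form two families, one of which consists of the sets $\{L\mid y\in L\}$ with $y\ne0$. An element of $\PO(3,3)$ either exchanges the families or is induced by an element of $\mathrm{GL}(4,\R)$.

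\begin{theorem}\label{thm:sym}
Let $g\in\PO(3,3)$ be such that the weights of $p^g$ are defined and nonzero. Then $\lambda_{p^g}\sim\lambda_p$. In particular, $g$ preserves the face weights and the M\"obius invariants of Corollary~\ref{cor:inv}.
\end{theorem}
\begin{proof}
Take $\R^4=\C^2$ and $L(t,o)=\{(t\zeta+o\bar\zeta,\zeta)\mid\zeta\in\C\}$. This is the graph of a real linear map with determinant $|t|^2-|o|^2$. In a suitable basis its Pl\"ucker coordinates are $[1:t:o:|t|^2-|o|^2]$, so $L$ is inverse stereographic projection. The points of $\CP^1$ become the complex lines in $\C^2$. Choose $\eta(w)\in\Sone$ with $\bar\eta=u\eta$ and put $y(w)=\eta(w)\,(p(w),1)$. Then $\Pi(w)=\{L\mid y(w)\in L\}$.

The map $(t,o)\mapsto(t,\bar o)$ exchanges the two families and fixes $\CP^1$ pointwise, so applying it after $g$ does not change $p^g$. We may thus assume that $g$ is induced by a real linear map $y\mapsto Ry+S\bar y$, with complex $2\times2$ matrices $R$ and $S$. Then $p^g(w)$ is the complex line through the value at $w$ of
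\[
Ry+S\bar y=\eta\left(R\binom{p}{1}+S\binom{u\bar p}{u}\right).
\]
By \eqref{eq:four}, $p^g$ is a quotient of two elements of $\K_p$, and Lemma~\ref{lem:quot} applies.
\end{proof}

\end{document}
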